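# Weight invariance and the John–Nirenberg inequality for arbitrary bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart and Torres proved that weight invariance and the John–Nirenberg property of BMO-type spaces are essentially equivalent. They assumed four structural hypotheses on the basis and a uniformity hypothesis on the constants. We show that the uniformity hypothesis is automatic, and we find necessary and sufficient conditions on the basis for the embeddings in each direction. For BMO itself no hypothesis is needed: on any basis, weight invariance is equivalent to the reverse Hölder property of Muckenhoupt weights, and either one implies the exponential John–Nirenberg inequality. We also answer a question of Lerner, Lorist and Ombrosi on the function-space form of weight invariance in $\mathbb R^n$.

## 1. Introduction

### 1.1 Setting

Let $(Y,\mu)$ be a $\sigma$-finite measure space. A *basis* $\mathcal B$ is any nonempty family of measurable sets with $0<\mu(B)<\infty$. A *weight* is a function $w$ with $0<w<\infty$ a.e. that is integrable on each $B\in\mathcal B$. Write
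$$\langle g\rangle_B=\frac1{\mu(B)}\int_Bg\,d\mu,\qquad w(E)=\int_Ew\,d\mu,\qquad \langle g\rangle_B^w=\frac1{w(B)}\int_Bgw\,d\mu .$$
For $1<p<\infty$ put $s=1/(p-1)$ and $H_B(w)=\langle w^{-s}\rangle_B^{-1/s}$. For $p=1$ put $H_B(w)=\operatorname{ess\,inf}_Bw$. Define
$$[w]_p=\sup_B\frac{\langle w\rangle_B}{H_B(w)},\qquad A_p(t)=\{w:[w]_p\le t\},\qquad A_p=\bigcup_tA_p(t),\qquad A_\infty=\bigcup_pA_p .$$
A weight is *reverse Hölder* if $\langle w^q\rangle_B^{1/q}\le K\langle w\rangle_B$ for some $q>1$, some $K$, and all $B$.

An *oscillation functional* assigns a measurable function $\Lambda(f,B)\ge0$ to each $B\in\mathcal B$ and each $f$ in some set $\mathfrak F$. Following [HT], let $X^r_w$ consist of those $f$ for which
$$\|f\|_{X_w^r}=\sup_B\big(\langle\Lambda(f,B)^r\rangle_B^w\big)^{1/r}<\infty .$$
We omit $w$ or $r$ when it equals $1$. The symbol $\hookrightarrow$ denotes inclusion with a norm inequality. Let $b_w$ and $c_r$ be the best constants in $X\hookrightarrow X_w$ and $X\hookrightarrow X^r$, and put $\Psi_p(t)=\sup\{b_w:w\in A_p(t)\}$.

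The spaces $BMO$ and $BMO(w)$ are defined by the seminorms
$$\|f\|_*=\sup_B\langle|f-\langle f\rangle_B|\rangle_B,\qquad \|f\|_{*,w}=\sup_B\langle|f-\langle f\rangle^w_B|\rangle^w_B .$$
We take functions to be real; the complex case follows by taking real and imaginary parts. The *John–Nirenberg inequality* is the statement that, for some $\beta,J>0$,
$$\|f\|_*\le\beta\quad\Longrightarrow\quad\langle e^{|f-\langle f\rangle_B|}\rangle_B\le J\ \text{ for all }B.\tag{JN}$$

### 1.2 Previous results

Muckenhoupt and Wheeden [MW] proved $BMO=BMO(w)$ for cubes and $w\in A_\infty$. Sharp constants for cubes are in [HP, OPRR]. Hart and Torres [HT] treated general bases using the following hypotheses, in which $\mathcal M$ is a sublinear operator with nonnegative values.

- **A1.** If $\mathcal Mw\le tw$, then $[w]_p\le t$ for all $p>1$.
- **A2.** Every $w\in A_\infty$ is reverse Hölder.
- **A3.** $\mathcal M$ is bounded on $L^p$ for $1<p<\infty$, and $\limsup_{p\to1}\|\mathcal M\|_{L^p}=\infty$.
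- **A4.** A2 holds on each $A_p(t)$ with an exponent and a constant that depend only on $p$ and $t$, monotonically.

Their main results are these.

1. [HT, Theorem 3.3] Assume A2. If $X\hookrightarrow X^r$ for all $r>1$ and $X^r=X$ for $r<1$, then $X=X_w$ for all $w\in A_\infty$.
2. [HT, Theorem 4.2] Assume A1–A4. Suppose $X=X_w$ with equivalent norms for all $w\in A_{p_0}$, where $p_0>1$, and $\Psi_p(2\|\mathcal M\|_{L^p})<\infty$ for $1<p<p_0$. Then $c_r\le2\Psi_{r'}(2\|\mathcal M\|_{L^{r'}})<\infty$ for all $1<r<\infty$.
3. [HT, Section 5] The two-weight characterization of BMO in Theorem C(e) below holds in four geometric settings. In each, the proof takes as separate inputs A2 and the John–Nirenberg inequality for every measure $v\,d\mu$ with $v\in A_\infty$.

The relations between the various $A_\infty$ conditions for an individual weight on a general basis were classified in [DMO, K]. In particular, A2 can fail. Dafni, Gibara and Lavigne [DGL] proved (JN) for a class of bases that admit a Calderón–Zygmund decomposition. They also showed that (JN) holds exactly when small multiples of BMO functions are logarithms of $A_2$ weights.

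For cubes in $\mathbb R^n$, the most general invariance theorem I know is due to Lerner, Lorist and Ombrosi [LLO]. For each cube $Q$ let $Z_Q$ be a quasi-Banach function space on $Q$, with $\|\chi_Q\|_{Z_Q}\simeq1$ and a uniform quasi-triangle constant. Put
$$\|f\|_{BMO_Z}=\sup_Q\|f-\langle f\rangle_Q\|_{Z_Q},\qquad\|f\|_{BMO_Z^*}=\sup_Q\inf_c\|f-c\|_{Z_Q}.$$
They proved that $BMO\hookrightarrow BMO_Z$ if and only if $\exp L(Q)\hookrightarrow Z_Q$ uniformly in $Q$ [LLO, Theorem 1.1]. They also proved $BMO_Z^*\hookrightarrow BMO$ under the case $\delta=1/2$ of the condition
$$\inf\{\|\chi_E\|_{Z_Q}:\ E\subset Q,\ |E|\ge\delta|Q|\}>0;\tag{$\mathcal A_\delta$}$$
see also [HS]. In their introduction they ask whether $BMO\hookrightarrow BMO_Z$ implies $BMO_Z\hookrightarrow BMO$ or $BMO_Z^*\hookrightarrow BMO$.

### 1.3 New results

Theorems A, B and C hold for every basis. The first is a uniform boundedness principle for Muckenhoupt weights.

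**Theorem A.** *Let $1\le p<\infty$ and $t\ge1$. Let $\mathcal G$ be any family of pairs $(B,g)$ with $B\in\mathcal B$ and $g\ge0$ measurable, and put $N(w)=\sup_{(B,g)\in\mathcal G}\langle g\rangle_B^w$. If $N$ is finite on $A_p(t)$, then it is bounded on $A_p(t)$.*

*In particular, if $X\hookrightarrow X_w$ for each $w\in A_p(t)$, then $\Psi_p(t)<\infty$.*

Let $Mh$ be the lattice (essential) supremum of the functions $\langle|h|\rangle_B\chi_B$, $B\in\mathcal B$. Thus $w\in A_1(t)$ means $Mw\le tw$.

**Theorem B.** (I) *For $1<r<\infty$ the following are equivalent.*

- (i) *For every oscillation functional, if $X\hookrightarrow X_w$ for each $w\in A_1$, then $X\hookrightarrow X^r$.*
- (ii) *For every oscillation functional, $\bigcap_{w\in A_1}X_w\subset X^r$.*
- (iii) *There is $D\ge1$ such that $\langle M^k(h\chi_B)\rangle_B\le D^k\langle h^{r'}\rangle_B^{1/r'}$ for all $B$, all $k\ge1$ and all bounded $h\ge0$.*

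*Under* (iii),
$$\|f\|_{X^r}\le2\sup_{w\in A_1(2D)}\|f\|_{X_w}.\tag{1}$$
*If A1 holds and $\mathcal M$ is bounded on $L^{r'}$, then* (i) *and* (ii) *hold, and* (1) *holds with $D=\|\mathcal M\|_{L^{r'}}$.*

(II) *A weight $w$ is reverse Hölder if and only if, for every oscillation functional, the embeddings $X\hookrightarrow X^r$ for all $r<\infty$ imply $X\hookrightarrow X_w$.*

So [HT, Theorem 4.2] remains true after deleting A2, A4, the second half of A3, and the finiteness of $\Psi_p$. One-sided invariance for $A_1$ weights suffices, and the bound improves to $c_r\le2\Psi_1(2\|\mathcal M\|_{L^{r'}})<\infty$. Exponents below $1$ then follow from Hölder's inequality, as in [HT, Lemma 3.1]. Part (II) shows that A2 cannot be dropped from the forward embedding in [HT, Theorem 3.3].

For BMO, the maximal operator plays no role and (JN) becomes a conclusion.

**Theorem C.** (I) *The following are equivalent, and they imply* (JN).

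- (a) *A2 holds.*
- (b) *A4 holds.*
- (c) *$BMO\subset BMO(w)$ for every $w\in A_\infty$.*
- (d) *$\log w\in BMO(w)$ for every $w\in A_\infty$.*
- (e) *For all $v,w\in A_\infty$ and $0<r<\infty$, a measurable $f$ is in $BMO$ if and only if it is $v$-integrable on each $B$ and*
$$\sup_B\big(\langle|f-\langle f\rangle_B^v|^r\rangle_B^w\big)^{1/r}<\infty,$$
*and this quantity is comparable to $\|f\|_*$.*

(II) *The following are equivalent.*

- (f) (JN) *holds.*
- (g) *For some $t>1$, every $w\in A_2(t)$ is reverse Hölder.*
- (h) *For some $t>1$, $BMO\subset BMO(w)$ for every $w\in A_2(t)$.*

Section 6 shows that (JN) does not imply (a), and that $A_2$ cannot be replaced in (g) by any $A_p$ with $p<2$.

The last theorem answers both parts of the question in [LLO].

**Theorem D.** *Suppose that $BMO\hookrightarrow BMO_Z$, or only that $(\mathcal A_\delta)$ holds for some $\delta<1$.*

1. *Then $BMO_Z\hookrightarrow BMO$.*
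2. *If $\|g\|_{Z_Q}=\|g\chi_Q\|_Z/\|\chi_Q\|_Z$ for a single quasi-Banach function space $Z$ on $\mathbb R^n$, then also $BMO_Z^*\hookrightarrow BMO$.*

*However, there is a family of Banach function spaces with $BMO\hookrightarrow BMO_Z$ and $BMO_Z^*\not\subset BMO$.*

Together with [LLO, Theorem 1.1], this shows that $BMO=BMO_Z$ with equivalent norms if and only if $\exp L(Q)\hookrightarrow Z_Q$ uniformly. For a single space $Z$, the same condition characterizes $BMO=BMO_Z=BMO_Z^*$.

## 2. Preliminaries

By $\sigma$-finiteness, there are countably many $B_j\in\mathcal B$ whose union contains every $B\in\mathcal B$ up to a null set. Averages over basis sets do not see the complement of this union, so we may assume $Y=\bigcup_{j\ge1}B_j$.

We use four standard facts.

**(P1)** The quantity $[w]_p$ is at least $1$ and is nonincreasing in $p$. For $p>1$ we have $[w^{-s}]_{p'}=[w]_p^s$. By Hölder's inequality,
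$$\langle g\rangle_B^p\le[w]_p\langle g^p\rangle_B^w\qquad(g\ge0).$$

**(P2)** By Jensen's inequality, $H_B(w)\le\exp\langle\log w\rangle_B\le\langle w\rangle_B$. If $w\in A_p(t)$ and $f=\log w$, it follows that $\langle e^{f-\langle f\rangle_B}\rangle_B\le t$. Hence
$$\|f\|_*=2\sup_B\langle(f-\langle f\rangle_B)_+\rangle_B\le2t .$$

**(P3)** The class $A_p(t)$ is closed under positive multiples, under sums, and under
$$u\oplus v=(u^{-s}+v^{-s})^{-1/s},$$
where $u\oplus v=\min(u,v)$ if $p=1$. For sums, use the reverse Minkowski inequality $H_B(u+v)\ge H_B(u)+H_B(v)$. For $\oplus$ with $p>1$, apply the statement for sums in $A_{p'}(t^s)$. For $p=1$, use $H_B(\min(u,v))=\min(H_B(u),H_B(v))$. In all cases
$$2^{1-p}\min(u,v)\le u\oplus v\le\min(u,v).$$

**(P4)** Suppose $w_j\to w$ a.e., where $0<w<\infty$. By Fatou's lemma, for $g\ge0$,
$$\langle gw\rangle_B\le\liminf_j\langle gw_j\rangle_B,\qquad\limsup_jH_B(w_j)\le H_B(w)<\infty .$$
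So any inequality $\langle gw_j\rangle_B\le mH_B(w_j)$ passes to the limit. In particular $A_p(t)$ is closed under such limits.

The next lemma uses chains of overlapping sets, as in [DGL].

**Lemma 1.** *There is a measure $\nu$, with $\nu(Y)\le1$ and the same null sets as $\mu$, with the following property. For each $f\in BMO$ there is a function $a$, constant a.e. on each $B\in\mathcal B$, such that $\int|f-a|\,d\nu\le\|f\|_*$.*

*Proof.* Call two indices $i,j$ equivalent if $B_i$ and $B_j$ are joined by a finite chain in $\mathcal B$ whose consecutive members meet in positive measure. Let $j^*$ be the least index equivalent to $j$, and put $a=\langle f\rangle_{B_{j^*}}$ on $B_j$. All the $B_j$ that meet a given $B\in\mathcal B$ in positive measure have equivalent indices. So $a$ is well defined a.e. and is constant a.e. on each $B$.

If $\mu(B\cap B')>0$, integration over $B\cap B'$ gives
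$$|\langle f\rangle_B-\langle f\rangle_{B'}|\le\frac{\mu(B)+\mu(B')}{\mu(B\cap B')}\|f\|_* .$$
Summing along a fixed chain from $B_{j^*}$ to $B_j$ gives $\int_{B_j}|f-a|\,d\mu\le C_j\|f\|_*$, with $C_j\ge\mu(B_j)$ independent of $f$. Take $d\nu=\sum_j2^{-j}C_j^{-1}\chi_{B_j}\,d\mu$. ∎

## 3. Proof of Theorem A

The metric
$$d(u,v)=\int\min(1,|\log(u/v)|)\,d\nu$$
is complete on the positive finite measurable functions, and every convergent sequence has an a.e. convergent subsequence. By (P4), $A_p(t)$ is therefore a complete metric space, and the sets
$$F_m=\{w\in A_p(t):\ \langle gw\rangle_B\le mH_B(w)\text{ for all }(B,g)\in\mathcal G\}$$
are closed. They cover $A_p(t)$, because $\langle gw\rangle_B\le tN(w)H_B(w)$. Also $N\le m$ on $F_m$. By Baire's theorem there are $m$, $w_0\in A_p(t)$ and $\rho>0$ such that
$$v\in A_p(t),\quad d(v,w_0)<\rho\quad\Longrightarrow\quad N(v)\le m.\tag{2}$$

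We show that every $w\in A_p(t)$ is, after normalization, uniformly comparable to a weight in this ball.

Multiplying $w$ by a positive function that is constant on each $B$ changes neither $[w]_p$ nor $N(w)$. By Lemma 1 and (P2), we may thus assume $\int|\log w|\,d\nu\le2t$. Since $w_0$ is fixed, Chebyshev's inequality gives an $R$, independent of $w$, such that
$$\nu\{|\log(w/w_0)|>R\}<\rho/2 .$$
For $0<\varepsilon<1$ define
$$v=(w_0+\varepsilon w)\oplus(w/\varepsilon).$$
By (P3), $v\in A_p(t)$ and
$$2^{1-p}\varepsilon w\le v\le w/\varepsilon.\tag{3}$$
Moreover $v/w_0=\theta_\varepsilon(w/w_0)$, where $\theta_\varepsilon(z)=(1+\varepsilon z)\oplus(z/\varepsilon)$. As $\varepsilon\to0$, $\theta_\varepsilon\to1$ uniformly on $[e^{-R},e^R]$.

Fix $\varepsilon$ so that $|\log\theta_\varepsilon|<\rho/2$ on this interval. This choice is independent of $w$, and it gives $d(v,w_0)<\rho$. By (2) and (3),
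$$N(w)\le2^{p-1}\varepsilon^{-2}N(v)\le2^{p-1}\varepsilon^{-2}m .$$

For the last assertion, take the pairs $(B,\Lambda(f,B)/\|f\|_X)$ with $0<\|f\|_X<\infty$. If $\|f\|_X=0$, then $\|f\|_{X_w}=0$ for every $w$. ∎

## 4. Proof of Theorem B

### Condition (iii) implies (1), (i) and (ii)

As in [HT], we use the Rubio de Francia iteration. Fix $B$, a bounded $h\ge0$ with $\langle h^{r'}\rangle_B\le1$, and $\delta>0$. Put
$$w=\delta+\sum_{k\ge0}(2D)^{-k}M^k(h\chi_B).$$
This is a bounded weight with $w\ge h$ on $B$, $Mw\le2Dw$ and $\langle w\rangle_B\le2+\delta$. Hence
$$\langle\Lambda(f,B)h\rangle_B\le\langle w\rangle_B\|f\|_{X_w}\le(2+\delta)\sup_{u\in A_1(2D)}\|f\|_{X_u}.$$
Letting $\delta\to0$ and taking suprema over $h$ and $B$ proves (1). No prior finiteness of $\|f\|_{X^r}$ is needed.

Under the hypothesis of (i), (1) and Theorem A give $c_r\le2\Psi_1(2D)<\infty$. For (ii), apply Theorem A to the pairs $(B,\Lambda(f,B))$ with $f$ fixed.

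### The case of an abstract operator

Assume A1 and let $D=\|\mathcal M\|_{L^{r'}}<\infty$. Choose a strictly positive $h_0\in L^{r'}$ and use instead
$$w=\sum_{k\ge0}(2D)^{-k}\mathcal M^k(h\chi_B+\delta h_0).$$
Sublinearity and boundedness give $\mathcal Mw\le2Dw$ and $\|w\|_{r'}\le2\|h\chi_B+\delta h_0\|_{r'}$. Letting $p\downarrow1$ in A1 gives $w\in A_1(2D)$. Hölder's inequality gives $\langle w\rangle_B\le2+O(\delta)$ for fixed $B$. The rest of the argument is unchanged.

### Each of (i) and (ii) implies (iii)

We first show that (iii) holds if, for some $L\ge1$,
$$\langle g^r\rangle_B^{1/r}\le L\sup_{w\in A_1(L)}\langle g\rangle_B^w\quad\text{for all }B\text{ and all bounded }g\ge0.\tag{4}$$
Fix $B$ and a bounded $h\ge0$ with $\langle h^{r'}\rangle_B\le1$. By (P3), the nonempty set
$$\mathcal C=\{u\in L^1(B):\ u\le w\text{ on }B\text{ for some }w\in A_1(L)\text{ with }\langle w\rangle_B=L\}$$
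is convex.

Suppose $h$ is not in the $L^1(B)$-closure of $\mathcal C$. By the Hahn–Banach theorem there is $g\in L^\infty(B)$ with $\langle gh\rangle_B>\sup_{u\in\mathcal C}\langle gu\rangle_B$. Since $\mathcal C$ is stable under subtracting nonnegative integrable functions, $g\ge0$. Then
$$\langle g^r\rangle_B^{1/r}\ge\langle gh\rangle_B>L\sup_{w\in A_1(L)}\langle g\rangle_B^w,$$
contrary to (4).

So there are $u_j\in\mathcal C$ converging to $h$ a.e. on $B$. Let $w_j$ be the corresponding weights and put $W=\liminf_jw_j$. Then $h\chi_B\le W$, and Fatou's lemma gives $\langle W\rangle_B\le L$ and $MW\le LW$. Hence $\langle M^k(h\chi_B)\rangle_B\le L^{k+1}$, and (iii) holds with $D=L^2$.

Now suppose (iii) fails. Then (4) fails for each $L=4^m$, $m\ge2$. So there are sets $S_m\in\mathcal B$ and bounded $g_m\ge0$ with
$$\sup_{w\in A_1(4^m)}\langle g_m\rangle_{S_m}^w\le1,\qquad\langle g_m^r\rangle_{S_m}^{1/r}\ge4^m .$$
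Let $\mathfrak F$ consist of a single element $f$, and put
$$\Lambda(f,B)=1+\sum_{m:\,S_m=B}2^{-m}g_m.\tag{5}$$
For a given $w\in A_1$, all but finitely many $m$ satisfy $[w]_1\le4^m$, and the remaining $g_m$ are bounded. Thus $1\le\|f\|_{X_w}<\infty$ for every $w\in A_1$, including $w=1$. But $\|f\|_{X^r}=\infty$. So (i) and (ii) both fail.

### Part (II)

If $w$ is reverse Hölder with exponent $q$ and constant $K$, then
$$\langle g\rangle_B^w\le K\langle g^{q'}\rangle_B^{1/q'}\qquad(g\ge0).\tag{6}$$
This proves one direction.

If $w$ is not reverse Hölder, duality gives, for each $m\ge2$, a set $S_m\in\mathcal B$ and a bounded $g_m\ge0$ with $\langle g_m^m\rangle_{S_m}\le1$ and $\langle g_m\rangle_{S_m}^w\ge4^m$. The functional (5) then satisfies $1\le\|f\|_{X^r}<\infty$ for all $r<\infty$, while $\|f\|_{X_w}=\infty$. ∎

## 5. Proof of Theorem C

Say that a weight $w$ has *property* (L) if there is a constant $C_w$ such that
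$$\frac{w(E)}{w(B)}\le\frac{C_w}{\log(e\mu(B)/\mu(E))}\qquad(B\in\mathcal B,\ E\subset B,\ \mu(E)>0).\tag{L}$$

**Lemma 2.** *Let $w\in A_p(t)$. If $w$ is reverse Hölder, or if $\log w\in BMO(w)$, then $w$ has property* (L).

*Proof.* In the first case, apply (6) to $g=\chi_E$.

In the second case, fix $B$ and scale $w$ so that $\langle w\rangle_B=1$. Put $f=\log w$ and $A=\|f\|_{*,w}$, which is unaffected by the scaling. The set $G=\{x\in B:w(x)\le2\}$ has $\mu(G)\ge\mu(B)/2$. By (P1), $w(G)\ge2^{-p}t^{-1}w(B)$. Since $f\le1$ on $G$, we obtain $\langle f\rangle_B^w\le1+2^ptA$. Therefore
$$\langle f_+\rangle_B^w\le A':=1+A+2^ptA .$$
Put $y=\mu(E)/\mu(B)$, and split $E$ according to whether $w\le\sqrt{e/y}$. This gives
$$\frac{w(E)}{w(B)}\le\sqrt{ey}+\frac{2A'}{\log(e/y)},$$
which implies (L). ∎

The next proposition is the main step. For cubes, its conclusion is classically deduced from the John–Nirenberg and reverse Hölder inequalities; see, for example, [HP]. We prove it directly and deduce both inequalities from it.

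**Proposition 3.** *Let $2\le p<\infty$ and $1\le t<T$. Suppose that every weight in $A_p(T)$ has property* (L). *Then there is $\beta>0$ such that*
$$w\in A_p(t),\quad\|f\|_*\le\beta\quad\Longrightarrow\quad we^f\in A_p(T).$$

*Proof.* Choose $\eta\in(0,1)$ with $(1-\eta)^{-p}e^{2\eta}t<T$. Apply Theorem A to the pairs $\big(B,\chi_E\log(e\mu(B)/\mu(E))\big)$. It shows that (L) holds on $A_p(T)$ with a single constant. Hence there is $\gamma>0$ such that
$$u\in A_p(T),\quad E\subset B,\quad\mu(E)\le\gamma\mu(B)\quad\Longrightarrow\quad u(B)\le(1-\eta)^{-1}u(B\setminus E).\tag{7}$$

Let $w\in A_p(t)$, and let $f$ be bounded with $\|f\|_*\le\gamma\eta$. Put $v=we^f$. We claim that
$$[v]_p\le T\quad\Longrightarrow\quad[v]_p<T.\tag{8}$$
Assume $[v]_p\le T$. Since $p'\le p$ and $s\le1$, (P1) gives $[v^{-s}]_p\le[v]_p^s\le T$. Fix $B$ and let $E=\{x\in B:|f-\langle f\rangle_B|>\eta\}$. By Chebyshev's inequality, $\mu(E)\le\gamma\mu(B)$. Applying (7) to $v$ and to $v^{-s}$ gives
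$$\langle v\rangle_B\le\frac{e^{\langle f\rangle_B+\eta}}{1-\eta}\langle w\rangle_B,\qquad\langle v^{-s}\rangle_B\le\frac{e^{-s\langle f\rangle_B+s\eta}}{1-\eta}\langle w^{-s}\rangle_B .$$
Since $1+1/s=p$, we get $[v]_p\le(1-\eta)^{-p}e^{2\eta}t<T$. This proves (8).

The function $\lambda\mapsto\log[we^{\lambda f}]_p$ is Lipschitz, with constant $2\|f\|_\infty$. It is less than $\log T$ at $\lambda=0$. By (8) applied to $\lambda f$, it never equals $\log T$ on $[0,1]$. Therefore $we^f\in A_p(T)$.

Finally put $\beta=\gamma\eta/2$, and let $f$ be any function with $\|f\|_*\le\beta$. The truncations $f_N=\max(-N,\min(f,N))$ satisfy $\|f_N\|_*\le2\|f\|_*$. So $we^{f_N}\in A_p(T)$, and (P4) gives $we^f\in A_p(T)$. ∎

**Corollary 4.** *Under the hypotheses of Proposition 3,* (JN) *holds. Moreover, there is $\delta>0$ such that $\langle w^{1+\delta}\rangle_B\le T\langle w\rangle_B^{1+\delta}$ for all $w\in A_p(t)$ and all $B$.*

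*Proof.* If $\|f\|_*\le\beta$, then $e^{\pm f}\in A_p(T)$. By (P2), $\langle e^{|f-\langle f\rangle_B|}\rangle_B\le2T$. This is (JN).

Next let $\delta=\beta/(2t)$ and $w\in A_p(t)$. By (P2), $\|\delta\log w\|_*\le\beta$, so $w^{1+\delta}\in A_p(T)$. By (P2) again,
$$\langle w^{1+\delta}\rangle_B\le Te^{(1+\delta)\langle\log w\rangle_B}\le T\langle w\rangle_B^{1+\delta}.\qquad∎$$

### Part (I)

The implications (b)⇒(a) and (e)⇒(c) are immediate, and (c)⇒(d) follows from (P2).

Assume (a) or (d). By Lemma 2, every $A_\infty$ weight has property (L). Apply Corollary 4 with $p=t=j$ and $T=2j$, for each integer $j\ge2$, and call the resulting exponent $1+\delta_j$. This gives (JN). It also gives A4: on $A_p(t)$, use the exponent $1+\min_{2\le j\le k}\delta_j$ and the constant $2k$, where $k=\lceil\max(p,t,2)\rceil$. So (b) holds.

It remains to deduce (e) from (a) and (JN). Let $f\in BMO$. By (6) and (JN), for every $u\in A_\infty$ and $0<r<\infty$,
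$$\big(\langle|f-\langle f\rangle_B|^r\rangle_B^u\big)^{1/r}\le C\|f\|_* .$$
The case $u=v$, $r=1$ shows that $f$ is $v$-integrable on $B$ and that $|\langle f\rangle_B^v-\langle f\rangle_B|\le C\|f\|_*$. The case $u=w$ then gives the upper bound in (e).

Conversely, suppose the supremum in (e) equals $S<\infty$. Define
$$O_q(g)=\sup_B\Big(\frac1{\mu(B)^2}\int_B\int_B|g(x)-g(y)|^q\,d\mu(x)\,d\mu(y)\Big)^{1/q}.$$
Choose $p>\max(1,r)$ with $w\in A_p$, and put $a=r/p<1$. By (P1) applied to $|f-\langle f\rangle_B^v|^a$,
$$O_a(f)\le2^{1/a}[w]_p^{1/r}S .$$

For bounded $g$, (JN) gives $O_2(g)\le C\|g\|_*\le CO_1(g)$. Hölder's inequality gives $O_1(g)\le O_a(g)^\theta O_2(g)^{1-\theta}$ for some $\theta\in(0,1)$ depending only on $a$. These quantities are finite, so $O_1(g)\le CO_a(g)$.

Apply this to the truncations $f_N$, which satisfy $O_a(f_N)\le O_a(f)$. Fatou's lemma gives $O_1(f)\le CS$. By Fubini's theorem $f$ is integrable on each $B$, and $\|f\|_*\le O_1(f)\le CS$. This proves (e).

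### Part (II)

If (g) or (h) holds for a class $A_2(T)$ with $T>1$, then by Lemma 2 and (P2) every weight in that class has property (L). Corollary 4, with $p=2$ and $t=1$, gives (JN).

Conversely, assume (JN). Let $w=e^\varphi\in A_2(t)$ with $t=1+\beta^2/4$. By symmetrization,
$$t\ge\langle w\rangle_B\langle w^{-1}\rangle_B=\frac1{\mu(B)^2}\int_B\int_B\cosh(\varphi(x)-\varphi(y))\,d\mu\,d\mu\ge1+\langle|\varphi-\langle\varphi\rangle_B|^2\rangle_B .$$
Thus $\|2\varphi\|_*\le\beta$, and (JN) gives
$$\langle w^2\rangle_B\le Je^{2\langle\varphi\rangle_B}\le J\langle w\rangle_B^2 .$$
This is (g). Then (6) and (JN) give (h). ∎

## 6. Examples

**Example 1: (JN) lies strictly between $r$-invariance and weight invariance.** Let $0<\alpha\le1$ and take
$$Y=\{1,2,\dots\},\qquad\mu(\{k\})=e^{-k^\alpha},\qquad\mathcal B=\{Y\}\cup\{\{k,k+1\}:k\ge1\}.$$
Neighbouring masses are comparable and $\mu$ has all moments. Hence
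$$\|f\|_*\simeq\sup_k|f(k+1)-f(k)|,\qquad|f(k)-\langle f\rangle_Y|\le Ck\|f\|_* .$$
So the $L^r$ oscillation seminorms, $1\le r<\infty$, are all equivalent.

If $\alpha<1$, the function $f(k)=k$ shows that (JN) fails. If $\alpha=1$, then (JN) holds. In that case $w(k)=e^kk^{-2}$ lies in $A_1$, but $f(k)=k$ is not $w$-integrable on $Y$. So condition (c) of Theorem C fails.

**Example 2: the class $A_2$ in Theorem C(g) is optimal.** Let $Y$ be the disjoint union of unit intervals $I_k,J_k$, $k\ge1$. Choose $I_k'\subset I_k$ and $J_k'\subset J_k$ of length $1/k$. Let $\mathcal B$ consist of the sets $I_k\cup J_k'$ and $I_k'\cup J_k$, together with all positive-measure subsets of a single $I_k$ or a single $J_k$.

Let $w\in A_p$ with $1<p<2$, so that $s>1$. Testing on unions of two sets of equal measure inside one interval shows that $w\simeq a_k$ on $I_k$ and $w\simeq b_k$ on $J_k$, for some constants $a_k,b_k$, uniformly in $k$. By symmetry suppose $a_k\le b_k$.

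Testing on $I_k'\cup J_k$ gives $(b_k/a_k)^s\lesssim k$. So on $B=I_k\cup J_k'$,
$$\langle w^s\rangle_B\lesssim a_k^s+b_k^s/k\lesssim\langle w\rangle_B^s .$$
On the other basis sets $w\lesssim\langle w\rangle_B$. Thus every $A_p$ weight with $p<2$ is reverse Hölder.

However, $f=\sum_kk\chi_{J_k}$ has $\|f\|_*\le2$, and its variance on $I_k\cup J_k'$ is $k^3/(k+1)^2$. So (JN) fails.

**Example 3: condition (iii) of Theorem B.** If all basis sets have the same measure, then $M(h\chi_B)\le\langle h\rangle_B$, so (iii) holds with $D=1$. This applies to the basis $\{\{0,j\}:j\ge1\}$ with counting measure, for which $M$ is unbounded on every $L^q$ with $q<\infty$. So (iii) is strictly weaker than boundedness of $M$.

On the other hand, (iii) fails for the basis of all positive-measure subsets of $[0,1]$, where $Mh=\|h\|_\infty$.

## 7. Proof of Theorem D

We now work with closed axis-parallel cubes and Lebesgue measure. The John–Strömberg theorem [S], on which the result of [LLO] rests, requires $f$ to be close to a constant on about half of each cube. An arbitrarily small fixed portion suffices if the constants vary slowly.

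**Lemma 5.** *Let $0<\varepsilon<1$, and let $f:\mathbb R^n\to\mathbb R$ be measurable. Suppose there are numbers $c_Q$ with*
$$|\{x\in Q:|f(x)-c_Q|\le1\}|\ge\varepsilon|Q|\quad\text{for every cube }Q.\tag{9}$$
*Assume also one of the following:*

- (α) *$f$ is locally integrable and $c_Q=\langle f\rangle_Q$;*
- (β) *$|c_Q-c_{Q'}|\le1$ whenever $Q'\subset Q$ and $|Q'|\ge(1-\varepsilon)|Q|$.*

*Then $f\in BMO$ and $\|f\|_*\le2+12\cdot5^n/\varepsilon$.*

*Proof.* Fix $Q$. Subtracting one constant from $f$ and from all the $c_P$, assume $c_Q=0$. Fix $\lambda>0$, and let $x$ be a density point of $E_\lambda=\{y\in Q:f(y)>\lambda+1\}$.

Consider the cubes $Q_\tau=x+\tau(Q-x)$ for $0<\tau\le1$. They contain $x$ and lie in $Q$. For small $\tau$ we have $|E_\lambda\cap Q_\tau|>(1-\varepsilon)|Q_\tau|$, so (9) forces $c_{Q_\tau}>\lambda$.

It follows that some $P=Q_\tau$ satisfies $\lambda\le c_P\le\lambda+1$. In case (α), use the continuity of $\tau\mapsto c_{Q_\tau}$. In case (β), take the first $\tau$ in the sequence $(1-\varepsilon)^{j/n}$, $j\ge0$, with $c_{Q_\tau}\ge\lambda$.

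These cubes $P$ cover almost all of $E_\lambda$. The Vitali covering lemma gives a disjoint subfamily $(P_i)$ with $|E_\lambda|\le5^n\sum_i|P_i|$. Applying (9) to each $P_i$ gives
$$|E_\lambda|\le\frac{5^n}{\varepsilon}\,|\{y\in Q:\lambda-1\le f(y)\le\lambda+2\}| .$$
Integrating over $\lambda>0$ yields
$$\int_Q(f-1)_+\le\frac{3\cdot5^n}{\varepsilon}|Q| .$$
The same bound holds for $-f$. Hence $\langle|f-c_Q|\rangle_Q\le1+6\cdot5^n/\varepsilon$, and the lemma follows. ∎

*Proof of Theorem D.* We first recall why the embedding implies $(\mathcal A_\delta)$ for some $\delta<1$; this is [LLO, Corollary 4.4]. If $BMO\hookrightarrow BMO_Z$, then [LLO, Theorem 1.1] gives
$$\|\chi_F\|_{Z_Q}\le\frac{C}{\log(1+|Q|/|F|)}\qquad(F\subset Q).$$
Apply the quasi-triangle inequality to $\chi_Q=\chi_E+\chi_{Q\setminus E}$. We conclude that, under either hypothesis of the theorem, there are $\varepsilon\in(0,1)$ and $\kappa>0$ with
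$$E\subset Q,\quad|E|\ge(1-\varepsilon)|Q|\quad\Longrightarrow\quad\|\chi_E\|_{Z_Q}\ge\kappa.\tag{10}$$

Suppose $\|f-c_Q\|_{Z_Q}\le\sigma<\kappa$ for all $Q$. The set $E=\{x\in Q:|f-c_Q|>1\}$ has $\|\chi_E\|_{Z_Q}<\kappa$, so (10) gives (9). Taking $c_Q=\langle f\rangle_Q$, Lemma 5(α) and homogeneity prove assertion 1.

For assertion 2, let $\|f\|_{BMO_Z^*}<\sigma$, and choose $c_Q$ with $\|f-c_Q\|_{Z_Q}\le\sigma$. Let $K$ be the quasi-triangle constant of $Z$. If $Q'\subset Q$ and $|Q'|\ge(1-\varepsilon)|Q|$, then (10) gives $\|\chi_{Q'}\|_Z\ge\kappa\|\chi_Q\|_Z$. Hence
$$|c_Q-c_{Q'}|\le K\,\frac{\|(f-c_Q)\chi_Q\|_Z+\|(f-c_{Q'})\chi_{Q'}\|_Z}{\|\chi_{Q'}\|_Z}\le K\sigma(\kappa^{-1}+1).$$
Fix $\sigma<\kappa$ so small that the right side is at most $1$. Lemma 5(β) and homogeneity prove assertion 2.

For the counterexample, let $f(x)=\chi_{\{x_1>0\}}\log|x|$. Its mean oscillation on $[-\rho,\rho]^n$ tends to infinity as $\rho\to0$, so $f\notin BMO$.

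For each cube $Q$, let $E_Q$ be one of the sets $Q\cap\{x_1>0\}$ and $Q\cap\{x_1\le0\}$ that has measure at least $|Q|/2$. Put $c_Q=\langle\log|x|\rangle_Q$ in the first case and $c_Q=0$ in the second. Then
$$\langle|f-c_Q|\rangle_{E_Q}\le2\|\log|x|\|_* .$$
Define a Banach function norm by
$$\|g\|_{Z_Q}=\langle|g|\rangle_{E_Q}+\frac{\langle|g|\rangle_Q}{1+\langle|f-c_Q|\rangle_Q}.$$
We have $1\le\|\chi_Q\|_{Z_Q}\le2$ and $\|g\|_{Z_Q}\le3\langle|g|\rangle_Q$, so $BMO\hookrightarrow BMO_Z$. But $\|f-c_Q\|_{Z_Q}\le2\|\log|x|\|_*+1$ for all $Q$. Thus $f\in BMO_Z^*\setminus BMO$. ∎

## References

[DGL] G. Dafni, R. Gibara, A. Lavigne, *BMO and the John–Nirenberg inequality on measure spaces*, Anal. Geom. Metr. Spaces 8 (2020); arXiv:2012.04110.

[DMO] J. Duoandikoetxea, F. J. Martín-Reyes, S. Ombrosi, *On the $A_\infty$ conditions for general bases*, Math. Z. 282 (2016), 955–972.

[HP] T. Hytönen, C. Pérez, *Sharp weighted bounds involving $A_\infty$*, Anal. PDE 6 (2013).

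[HS] S. Hashemi Sababe, *Sharp median testing and sparse criteria for generalized BMO spaces*, arXiv:2606.01688.

[HT] J. Hart, R. H. Torres, *John–Nirenberg inequalities and weight invariant BMO spaces*, J. Geom. Anal. 29 (2019); arXiv:1707.01141. Numbering follows the arXiv version.

[K] D. Kosz, *$A_\infty$ condition for general bases revisited: complete classification of definitions*, Proc. Amer. Math. Soc. 150 (2022), 3831–3839.

[LLO] A. K. Lerner, E. Lorist, S. Ombrosi, *BMO with respect to Banach function spaces*, Math. Ann. 388 (2024); arXiv:2204.11099. Numbering follows the arXiv version.

[MW] B. Muckenhoupt, R. L. Wheeden, *Weighted bounded mean oscillation and the Hilbert transform*, Studia Math. 54 (1976).

[OPRR] S. Ombrosi, C. Pérez, E. Rela, I. P. Rivera-Ríos, *A note on generalized Fujii–Wilson conditions and BMO spaces*, Israel J. Math. 238 (2020).

[S] J.-O. Strömberg, *Bounded mean oscillation with Orlicz norms and duality of Hardy spaces*, Indiana Univ. Math. J. 28 (1979).
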